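\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{conv}{Convention}
\newtheorem*{rem}{Remark}
\newcommand{\Area}{\mathsf{Area}}

\title[Surface curvature criteria]{Surface curvature criteria of asphericity and hyperbolicity for 2-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
H.~Wilton conjectured that a finite 2-complex of non-positive surface curvature is aspherical, and that negative surface curvature makes its fundamental group hyperbolic. We prove both statements for the complexes in which the edges of valence at least four carry no null-homotopic immersed loop. In particular they hold for all special polyhedra. We do not settle the conjectures for arbitrary complexes.
\end{abstract}
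\maketitle

\section{Introduction}

\subsection{Curvature conditions for 2-complexes}
Small cancellation conditions, the $\mathsf{CAT}(0)$ and $\mathsf{CAT}(-1)$ link conditions and Gersten's weight test \cite{Ge} all work in the same way. A condition at each vertex and each face of a complex is summed over a diagram by the Gauss--Bonnet formula. The sum excludes spheres or bounds the area of discs, and a linear bound on the area gives hyperbolicity \cite{Gr}.

Wilton \cite{W1} proposed to replace such local conditions by an average. His \emph{maximal surface curvature} $\sigma_+(X)$ is the largest average curvature of a closed surface mapped essentially to $X$, with branching allowed at the centres of faces. For a finite irreducible complex this number is rational and computable \cite{W2}. The conditions $\mathsf{CAT}(0)$ and $C(6)$ imply $\sigma_+\leqslant0$, and the conditions $\mathsf{CAT}(-1)$ and $C(7)$ imply $\sigma_+<0$ \cite{W1}.

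\subsection{Two problems}
The following conjectures are posed in \cite{W1}.

\smallskip
1. If $\sigma_+(X)\leqslant0$ then $X$ is aspherical.

2. If $\sigma_+(X)<0$ then $\pi_1X$ is hyperbolic.
\smallskip

The closest earlier results known to us are also in \cite{W1}. Asphericity follows from the stronger condition $\rho_+(X)\leqslant0$, where $\rho_+$ is defined by testing all irreducible complexes in place of surfaces. Moreover $\sigma_+=\rho_+$ for spines of 3-manifolds.

The difficulty is that a diagram of least area need not be essential, so the hypothesis says nothing about it directly. We show how to turn such a diagram into an essential branched surface without lowering its curvature, under one assumption on $X$.

\subsection{Gluings}
\begin{conv}
The faces of a 2-complex $X$ are attached to the graph $X^1$ along non-trivial cyclically reduced edge paths. A face $f$ is a polygon with $|f|$ sides. A \emph{letter} is a side of a face with one of its two orientations. For a letter $a$ we write $\bar a$ for the reverse letter, $[a]$ for the underlying side, $e(a)$ for the oriented edge onto which $a$ is mapped, and $a^+$ for the letter that follows $a$ around the same face. The \emph{valence} of an edge is the number of sides mapped onto it.
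\end{conv}

\begin{defn}
A \emph{gluing} $\Sigma$ over $X$ consists of
\begin{itemize}
\item a finite set of \emph{darts}, each dart $s$ being labelled by a letter $\ell(s)$;
\item a permutation $\nu$ of the darts with $\ell(\nu s)=\ell(s)^+$;
\item an involution $\iota$ of a subset of the darts such that $e(\ell(\iota s))$ is the reverse of $e(\ell(s))$.
\end{itemize}
The darts outside the domain of $\iota$ are \emph{free}, and $b(\Sigma)$ is their number. The gluing is \emph{closed} if $b(\Sigma)=0$.
\end{defn}

The cycles of $\nu$ are the \emph{polygons} of $\Sigma$. A polygon runs $d\geqslant1$ times around a face of $X$, and $d$ is its \emph{degree}. The sum of the degrees is $\Area(\Sigma)$. Pasting the polygons by $\iota$ gives a compact oriented surface.

The \emph{vertices} of $\Sigma$ are the orbits of the partial map $\rho=\nu\iota$. Thus a dart belongs to the vertex at which it starts. An orbit is either a cycle (an \emph{inner} vertex) or a chain ending with a free dart (a \emph{boundary} vertex). So there are $b(\Sigma)$ boundary vertices. The \emph{edges} are the pairs $\{s,\iota s\}$. The vertices and edges form a graph $\Sigma^1$ with a natural map to $X^1$. The \emph{total curvature} is
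\[
\tau(\Sigma)=\#\{\text{inner vertices}\}-\#\{\text{edges}\}+\Area(\Sigma).
\]
If $\Sigma$ is closed and all degrees are 1, this is the Euler characteristic of the surface.

\subsection{Surface curvature}
Folding each component \cite{St}, we factor the natural map as $\Sigma^1\to Y\to X^1$, where the first map is a composition of folds and the second is an immersion. If two vertices of $\Sigma^1$ have the same image in $Y$, they are joined by a path whose image in $X^1$ is freely trivial.

\begin{defn}[{cf.\ \cite{W1}}]
The gluing $\Sigma$ is \emph{essential} if

$\mathsf{E1}$: the map $\Sigma^1\to Y$ is a homotopy equivalence, that is, each component of $\Sigma^1$ is $\pi_1$-injective in $X^1$;

$\mathsf{E2}$: distinct non-free darts $s,s'$ lying over the same unoriented edge of $Y$ satisfy $[\ell(s)]\neq[\ell(s')]$.

\noindent The number $\sigma_+(X)$ is the supremum of $\tau(\Sigma)/\Area(\Sigma)$ over the non-empty connected closed essential gluings. It is $-\infty$ if there are none.
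\end{defn}

Non-orientable surfaces are also admitted in \cite{W1}. This does not change the supremum, since one can pass to the orientation cover.

\subsection{Thick edges}
Call an edge \emph{thick} if its valence is at least 4, and \emph{thin} otherwise. Our assumption is the following.

\smallskip
$\mathsf{T}$: \emph{no non-trivial immersed loop made of thick edges is null-homotopic in $X$.}
\smallskip

Equivalently, the thick edges of the universal cover form a forest. There is no bound on the valences. For example, $\mathsf T$ holds for a finite graph of graphs whose attaching maps are immersions and whose edge graphs have vertex degrees at most 3. Indeed, the thick edges then lie in the vertex graphs, which are $\pi_1$-injective.

The condition is vacuous when all edges are thin. This is the case for special polyhedra, which represent every homotopy type of finite connected 2-complexes (see \cite{Ma}).

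\subsection{The main result}
\begin{thm}\label{main}
Let $X$ be a finite connected 2-complex satisfying $\mathsf T$.

\textup{(a)} If $\sigma_+(X)\leqslant0$ then $X$ is aspherical.

\textup{(b)} If $\sigma_+(X)<0$ then $\pi_1X$ is hyperbolic.
\end{thm}

\begin{cor}
Both conjectures hold for every finite connected 2-complex whose edges have valence at most $3$, whether or not it embeds in a $3$-manifold.
\end{cor}

Since $\sigma_+$ is not a homotopy invariant, the Corollary does not imply the general conjectures, and we have not proved them. The place where $\mathsf T$ is needed is discussed at the end of the paper.

Part (b) uses an inequality for surfaces with boundary. It holds without the assumption $\mathsf T$.

\begin{thm}\label{boundary}
Let $X$ be a finite 2-complex and let $\sigma\geqslant\sigma_+(X)$ be a real number. There is a constant $B$ such that every essential gluing $\Sigma$ over $X$ satisfies
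\[
\tau(\Sigma)\leqslant\sigma\,\Area(\Sigma)+B\,b(\Sigma).
\]
\end{thm}

The proof of Theorem \ref{boundary}, in Section 2, adapts the linear programming method of Calegari \cite{Ca} and Wilton \cite{W2}. The idea of certifying essentiality by local data is that of Wilton's origamis \cite{W2}; we prove the version that we need. The cancellation in Section 3 is the classical diamond move (see \cite{CH}). The remaining steps are to split vertices at the cost of branching the faces (Section 3) and to insert trees of thick edges (Section 4).

\section{Essential surfaces with boundary}
In this section $X$ is any finite 2-complex.

\subsection{Edge types and vertex types}
An \emph{edge type} is a quadruple $t=(e,L,\sim^-,\sim^+)$ of the following form. The entry $e$ is an oriented edge of $X$. The set $L$ is a non-empty set of pairs of letters $(a,a')$ with $e(a)=e$ and $e(a')=\bar e$, and the $2|L|$ underlying sides are distinct. Finally, $\sim^-$ and $\sim^+$ are equivalence relations on $L$. The \emph{reverse} type $\bar t$ is obtained by reversing $e$, exchanging the entries of each pair, and exchanging $\sim^-$ with $\sim^+$.

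Consider a non-empty set $T$ of edge types $t_i=(e_i,L_i,\sim_i^-,\sim_i^+)$, where the $e_i$ are distinct and have a common origin. Put $L_T=\bigsqcup L_i$. We require first that

\smallskip
$\mathsf{V1}$: for each $(a,a')\in L_T$, some element $\rho(a,a')\in L_T$ has first entry $(a')^+$.
\smallskip

The first entries of the elements of $L_T$ are distinct, and so are the second entries. Hence $\rho$ is a well-defined permutation of $L_T$.

Let $G_T$ be the following bipartite graph. Its vertices are the cycles of $\rho$ and the classes of the relations $\sim_i^+$. Its edges are the elements of $L_T$, each joining its cycle to its class. We call $T$ a \emph{vertex type} if, in addition,

\smallskip
$\mathsf{V2}$: $G_T$ is a forest;

$\mathsf{V3}$: if the cycles of two elements of $L_i$ can be joined in $G_T$ without using the edges of $L_i$, then these elements are $\sim_i^-$-equivalent.
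\smallskip

There are finitely many types. Writing $f(a)$ for the face of a letter $a$, we put
\[
\Area(T)=\sum_{(a,a')\in L_T}\frac1{|f(a)|},\qquad
\tau(T)=\#\{\text{cycles of }\rho\}-\frac{|L_T|}2+\Area(T).
\]

\begin{prop}\label{types}
Let $\Sigma$ be an essential gluing and let $Y$ be its folded graph. One can assign a type to each oriented edge of $Y$, reverse edges having reverse types, with the following property. If $y\in Y$ is not the image of a boundary vertex, then the types of the edges leaving $y$ form a vertex type $T$. Its set $L_T$ is identified with the set of darts starting over $y$, compatibly with $\rho$.
\end{prop}
\begin{proof}
We may assume that $\Sigma^1$ is connected. Let $U$ be the universal cover of $Y$ and let $\widetilde\Sigma\to U$ be the pullback of $\Sigma^1\to Y$. By $\mathsf{E1}$, $\widetilde\Sigma$ is a tree.

Let $\varepsilon$ be an oriented edge of $U$. The non-free darts $s$ lying over its image in $Y$, with the same orientation, give a set $L$ of pairs $(\ell(s),\ell(\iota s))$. By $\mathsf{E2}$ their sides are distinct. The set $L$ is identified with the set of edges of $\widetilde\Sigma$ over $\varepsilon$.

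Removing the interior of $\varepsilon$ cuts $U$ into a half $U^-$ containing the origin and a half $U^+$ containing the terminus. Declare two elements of $L$ to be $\sim^\pm$-equivalent if their ends over $U^\pm$ lie in one component of the preimage of $U^\pm$. These data are invariant under deck transformations, so they define the types on $Y$.

Let $y$ be as in the statement. The darts starting over $y$ are non-free and are permuted by $\rho$. This gives $\mathsf{V1}$.

Fix a lift $\tilde y$. Contract each component of the preimages of the halves $U^+$ for the edges leaving $\tilde y$. Every such component contains an end of an edge over the star of $\tilde y$, because $\widetilde\Sigma$ is connected. The resulting graph is therefore $G_T$, and it is a tree. This gives $\mathsf{V2}$. A path in $G_T$ between two cycles that avoids $L_i$ comes from a path in the preimage of the half $U^-$ for the $i$-th edge. This gives $\mathsf{V3}$.
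\end{proof}

\subsection{Regluing}
A vector $(x_T)$ indexed by the vertex types is \emph{balanced} if $x_T\geqslant0$ for all $T$ and
\[
\sum_{T\ni t}x_T=\sum_{T\ni\bar t}x_T\quad\text{for every edge type }t.
\]

\begin{prop}[Regluing Lemma]\label{reglue}
For every balanced integer vector there is a closed essential gluing $\Sigma$ with $\tau(\Sigma)=\sum x_T\tau(T)$ and $\Area(\Sigma)=\sum x_T\Area(T)$.
\end{prop}
\begin{proof}
Take $x_T$ vertices of each type $T$, with one outgoing half-edge for each element of $T$. Match the half-edges of type $t$ with those of type $\bar t$. This gives a finite graph $Y'$ with an immersion to $X^1$.

The darts of $\Sigma$ are the pairs $(\varepsilon,(a,a'))$, where $\varepsilon$ is an oriented edge of $Y'$ and $(a,a')$ belongs to the set $L$ of its type. Such a dart has label $a$ and is paired by $\iota$ with $(\bar\varepsilon,(a',a))$. The permutation $\rho$ is given at each vertex of $Y'$ by $\mathsf{V1}$, and we put $\nu=\rho\iota$. Then $\ell(\nu s)=\ell(s)^+$. We obtain a closed gluing with the required values of $\tau$ and $\Area$, and a map $\Sigma^1\to Y'$.

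Let $U$ be the universal cover of a component of $Y'$ and let $\widetilde\Sigma\to U$ be the pullback of $\Sigma^1$. For a finite subtree $W\subset U$, denote its preimage by $\widetilde W$. We prove the following by induction on the number of vertices of $W$.

\smallskip
$(*)$ \emph{The graph $\widetilde W$ is a forest. Moreover, let $\varepsilon$ be an edge entering $W$ from outside. If two edges over $\varepsilon$ end in the same component of $\widetilde W$, then they are $\sim^+$-equivalent in the type of $\varepsilon$.}
\smallskip

Let $y$ be any vertex of $W$ and let $T$ be its type. Removing $y$ and its edges leaves smaller subtrees $W_j$, $j\in J$, entered by edges of types $t_j\in T$. By induction each $\widetilde W_j$ is a forest. Contract its components to points, and discard those that do not meet an edge of $L_j$. Call the graph so obtained from $\widetilde W$ by $H$.

By the second part of $(*)$ for $W_j$, each remaining component determines a class of $\sim_j^+$. So $H$ maps to $G_T$, injectively on edges, and its image uses only the edges of $\bigsqcup_{j\in J}L_j$. By $\mathsf{V2}$, $H$ is a forest, and hence so is $\widetilde W$.

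If $\varepsilon$ enters $W$ at $y$, then $\bar\varepsilon$ has a type $t_i$ with $i\notin J$. Two edges over $\varepsilon$ ending in one component of $\widetilde W$ are $\sim_i^-$-equivalent by $\mathsf{V3}$. This is the relation $\sim^+$ for $\varepsilon$. Since $y$ was arbitrary, $(*)$ is proved.

Thus $\widetilde\Sigma$ is a forest, and each component of $\Sigma^1$ is $\pi_1$-injective in $Y'$. As $Y'\to X^1$ is an immersion, $\mathsf{E1}$ follows. For the same reason the map $\Sigma^1\to Y'$ factors through the folded graph $Y$ of $\Sigma$. Distinct darts over one edge of $Y'$ have distinct sides, so $\mathsf{E2}$ holds too.
\end{proof}

\subsection{Proof of Theorem \ref{boundary}}
Put $F(T)=\tau(T)-\sigma\Area(T)$. Applying the definition of $\sigma_+$ to the components of the gluing in Proposition \ref{reglue}, we get $\sum x_TF(T)\leqslant0$ for every balanced integer vector. The balanced vectors form a rational polyhedral cone, so the inequality holds for all of them. By Farkas' lemma there is a real function $\varphi$ on the edge types such that
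\begin{equation}\label{dual}
\varphi(\bar t)=-\varphi(t)\quad\text{and}\quad F(T)\leqslant\sum_{t\in T}\varphi(t)\ \text{ for every vertex type }T.
\end{equation}
Let $\Phi=\max|\varphi|$ and let $N$ be the number of letters of $X$.

Let $\Sigma$ be essential and put $b=b(\Sigma)$. We write $\tau(\Sigma)-\sigma\Area(\Sigma)$ as a sum of local terms: $1$ for each inner vertex, $-1/2$ for each non-free dart, and $(1-\sigma)/|f(\ell(s))|$ for each dart $s$. Group these terms according to the vertex of $Y$ over which they lie.

Call a vertex of $Y$ \emph{bad} if it is the image of a boundary vertex, and \emph{good} otherwise. There are at most $b$ bad vertices. By $\mathsf{E2}$ and the immersion $Y\to X^1$, the non-free darts starting over one vertex of $Y$ have distinct labels. So over each vertex of $Y$ there are at most $N$ such darts and at most $N$ inner vertices, and at most $N$ edges of $Y$ leave it.

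By Proposition \ref{types}, the terms over a good vertex of type $T$ add up to $F(T)$. Sum the inequalities \eqref{dual} over the good vertices. The values of $\varphi$ cancel on every edge joining two good vertices, so these vertices contribute at most $\Phi Nb$.

The inner vertices and non-free darts over bad vertices contribute at most $N(1+|1-\sigma|)b$. The free darts contribute at most $|1-\sigma|b$. Hence one can take
\[
B=N(\Phi+1+|1-\sigma|)+|1-\sigma|.
\]
Theorem \ref{boundary} is proved.

\section{Cancellation and splitting}
In this section $K$ is a 2-complex, possibly infinite, and all gluings are closed.

\subsection{Cancellation of polygons}
A gluing is \emph{spherical} if it is connected, all its degrees are 1, and $\tau=2$. This is the same thing as an oriented spherical diagram over $K$. The sum of its oriented polygons is a cellular 2-cycle $c(\Sigma)$ of $K$.

We shall use two conditions on a gluing.

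\smallskip
$\mathsf{R1}$: distinct darts at one vertex have distinct labels.

$\mathsf{R2}$: there are no darts $s_1,s_2$ at one vertex, distinct or not, with $\ell(\iota s_2)=\overline{\ell(s_1)}$.

\begin{prop}\label{cancel}
Suppose that a spherical gluing violates $\mathsf{R2}$. Then it has two polygons, lying over one face with opposite orientations, such that the remaining polygons can be glued into a disjoint union of spherical gluings.
\end{prop}
\begin{proof}
We first describe a move. Let $s_1\ne s_2$ be darts at one vertex of a spherical gluing, lying over the same oriented edge. Pair $s_1$ with $\iota s_2$ and $s_2$ with $\iota s_1$. This replaces $\rho$ by $\rho\,(s_1\ s_2)(\iota s_1\ \iota s_2)$.

The first transposition increases the number of cycles by one. If the second decreases it, then $\iota s_1$ and $\iota s_2$ lie at one vertex of the new gluing. The new gluing is then connected and $\tau=2$. Otherwise $\tau=4$ and there are at most two components, so there are exactly two and both are spheres. In either case we get a union of spherical gluings.

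Now let $s_1,s_2$ violate $\mathsf{R2}$. Put $s=s_1$ and $s'=\iota s_2$. Their polygons $P,P'$ lie over one face with opposite orientations, so they are distinct. After the move, if it is needed, we have $\iota s=s'$.

Put $r=\nu s$ and $r'=\nu^{-1}s'$. These darts have mutually reverse labels. Since $\rho(\iota r')=s'$ and $\rho(s')=r$, the darts $r$ and $\iota r'$ lie at one vertex. So the move can be used to pair $r$ with $r'$. It does not affect the darts of $P$ and $P'$ that have already been paired in this way. Continuing around $P$, we make $P\cup P'$ a separate component. All other components are spherical.
\end{proof}

\subsection{Splitting of vertices}
The next operation improves the vertices and may raise the degrees of the polygons.

\begin{prop}[Splitting Lemma]\label{split}
Let $\Sigma$ satisfy $\mathsf{R2}$. By changing only the permutation $\nu$ one can obtain a gluing that satisfies $\mathsf{R1}$ and $\mathsf{R2}$ and has at least as many vertices. The edges and the area are unchanged. So is any polygon whose labels each occur only once in $\Sigma$.
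\end{prop}
\begin{proof}
Suppose that distinct darts $s_1,s_2$ at one vertex have the same label. Replace $\nu$ by $(s_1\ s_2)\nu$. The identity $\ell(\nu s)=\ell(s)^+$ is preserved, so we still have a gluing. The area depends only on the labels of the darts, so it is unchanged.

The permutation $\rho$ is replaced by $(s_1\ s_2)\rho$. Hence the vertex of $s_1,s_2$ splits in two, and the other vertices are unchanged. Since $\iota$ and the labels are the same, $\mathsf{R2}$ persists. Only the polygons containing $s_1$ or $s_2$ are affected. The number of vertices is bounded by the number of darts, so after finitely many steps $\mathsf{R1}$ holds.
\end{proof}

\begin{prop}\label{four}
Let $\Sigma$ satisfy $\mathsf{R1}$ and $\mathsf{R2}$. If distinct darts $s_1,s_2$ at one vertex lie over the same oriented edge, then the labels of $s_1,s_2,\iota s_1,\iota s_2$ have four distinct underlying sides.
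\end{prop}
\begin{proof}
Two letters with the same side are equal if they lie over the same oriented edge, and are mutually reverse if they lie over opposite ones. The equality $\ell(s_1)=\ell(s_2)$ contradicts $\mathsf{R1}$. The equality $\ell(\iota s_1)=\ell(\iota s_2)$ gives $\ell(\rho s_1)=\ell(\rho s_2)$, which also contradicts $\mathsf{R1}$. The four remaining coincidences have the form $\ell(\iota s_j)=\overline{\ell(s_i)}$ and contradict $\mathsf{R2}$.
\end{proof}

\section{Trees of thick edges}
From now on $X$ is finite, connected and satisfies $\mathsf T$.

\subsection{Collapsing the blocks}
Let $\widetilde X$ be the universal cover. Its vertices and thick edges form a forest, whose components we call \emph{blocks}.

Let $K$ be either $\widetilde X$, or $\widetilde X$ with one additional face $f_\infty$ attached along a non-trivial cyclically reduced loop. The words ``thick'' and ``thin'' always refer to the valences in $\widetilde X$. Collapse each block to a point and denote the resulting complex by $\widehat K$. When $K=\widetilde X$ we write $\widehat X$. The collapse is a homotopy equivalence, both on the complexes and on their 1-skeleta.

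Every face of $K$ has a thin side, since a cyclically reduced loop cannot lie in a forest. The letters of $\widehat K$ are the letters of $K$ over thin edges. The attaching paths of $\widehat K$ are again cyclically reduced. Indeed, a reduced path that enters a block by an edge and leaves it by the reverse edge would contain a closed reduced subpath in a tree. That subpath would be trivial, and the path would backtrack.

\subsection{Inserting the trees}
Let $\widehat\Sigma$ be a closed gluing over $\widehat K$. Restore the thick sides in each of its polygons. We have to pair the new darts.

Let $u=(s_1,\dots,s_k)$ be a vertex of $\widehat\Sigma$, where $s_{j+1}=\rho s_j$ and the indices are taken modulo $k$. Between $\iota s_j$ and $s_{j+1}=\nu\iota s_j$ we have restored a possibly empty sequence $p_j$ of darts. It reads a path in a block, from the origin of the edge under $s_j$ to the origin of the edge under $s_{j+1}$. Thus $p_1\cdots p_k$ reads a closed path in a tree.

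Choose a free reduction of this path to the trivial path, and pair the darts that cancel. This pairing is non-crossing, so it exhibits $p_1\cdots p_k$ as the contour of a finite planar tree $T_u$. In the surface, the vertex $u$ is replaced by $T_u$, and the edges $s_j$ are attached at the corresponding places of the contour.

Doing this at every vertex, we get a closed gluing $\Sigma$ over $K$. It has the same polygons and degrees as $\widehat\Sigma$. The graph $\widehat\Sigma^1$ is obtained from $\Sigma^1$ by contracting the disjoint trees $T_u$, so the two graphs have the same Euler characteristic.

Finally, delete the polygons over $f_\infty$, if there are any. The surviving darts that were paired with their darts become free. Project the labels to $X$ and denote the resulting gluing over $X$ by $\Sigma^\circ$.

\begin{prop}\label{essential}
If $\widehat\Sigma$ satisfies $\mathsf{R1}$ and $\mathsf{R2}$, then $\Sigma^\circ$ is essential.
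\end{prop}
\begin{proof}
The graph $(\Sigma^\circ)^1$ maps to $\Sigma^1$ injectively on edges. Its map to $X^1$ is the projection of a map to $\widetilde X^1$. By Proposition \ref{four} we have:

\smallskip
$(**)$ \emph{two distinct darts at a vertex of $\widehat\Sigma$, whose edges survive in $\Sigma^\circ$, lie over distinct oriented edges of $\widehat K$.}
\smallskip

Otherwise four distinct sides of faces of $\widetilde X$ would lie on one thin edge.

Let $\gamma$ be a reduced path in $(\Sigma^\circ)^1$ whose image in $X^1$ is freely trivial. We claim that its image in $\Sigma^1$ lies in one tree $T_u$. That image is reduced. Two consecutive thin edges of it are separated by a reduced path in some $T_u$, so they are not mutually reverse. By $(**)$ their images in $\widehat K^1$ are not mutually reverse either. Hence the thin edges of $\gamma$ spell a reduced path in $\widehat K^1$. This path is freely trivial, so it is empty, and the claim follows.

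A closed reduced path in a tree is trivial. This proves $\mathsf{E1}$.

Suppose that $\mathsf{E2}$ fails for non-free darts $d_1\neq d_2$. Their edges have the same image in the folded graph; orient them compatibly. The origins of these edges are joined by a path with freely trivial image. By the claim they lie in one tree $T_u$, and they have the same image in $\widetilde X$. Therefore the two edges lie over the same oriented edge of $\widetilde X$. The labels of $d_1$ and $d_2$ then have the same underlying side already in $\widetilde X$.

Assume first that this edge is thin. By $(**)$ the two edges coincide, so $d_2=\iota d_1$. This contradicts $\mathsf{R2}$.

Assume now that it is thick. Then $d_1$ belongs to some $p_j$ and $d_2$ to some $p_l$, both at the vertex $u$. These two sequences read the same maximal thick arc of the boundary of a face of $\widetilde X$.

If they read it in the same direction, then $\ell(s_{j+1})=\ell(s_{l+1})$, and $j=l$ by $\mathsf{R1}$. Since the arc contains each side only once, $d_1=d_2$, a contradiction. If they read it in opposite directions, the thin letter following $p_j$ is the reverse of the thin letter preceding $p_l$. That is, $\ell(\iota s_l)=\overline{\ell(s_{j+1})}$, contradicting $\mathsf{R2}$.
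\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Asphericity}
Suppose that $X$ is not aspherical. Since $X$ is 2-dimensional, $\pi_2X\ne0$. The complex $\widehat X$ is simply connected and homotopy equivalent to $\widetilde X$. Hence $\pi_2X\cong\pi_2\widehat X$, and by the Hurewicz theorem this is the group of cellular 2-cycles of $\widehat X$.

The second homotopy group of a 2-complex is generated by the classes of spherical diagrams (see \cite{CH,Ge}). So there is a spherical gluing over $\widehat X$ whose cycle is non-zero. Choose one with the least number of polygons.

It satisfies $\mathsf{R2}$. Otherwise Proposition \ref{cancel} would give spherical gluings with fewer polygons whose cycles have the same non-zero sum, and one of these cycles would be non-zero.

Apply Proposition \ref{split}, and then the construction of Section 4 with $K=\widetilde X$. By Proposition \ref{essential} we obtain a closed essential gluing over $X$ with $\tau\geqslant2$. One of its components has $\tau>0$, so $\sigma_+(X)>0$. This proves (a).

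\subsection{Hyperbolicity}
Choose a real number $\sigma$ with $\sigma_+(X)\leqslant\sigma<0$, and let $B$ be given by Theorem \ref{boundary}.

Let $w$ be a non-trivial cyclically reduced loop of length $n$ that is null-homotopic in $X$. Let $A$ be its area, that is, the least number of conjugates of face boundaries whose product is $w$ in $\pi_1X^1$. Lift $w$ to $\widetilde X$ and attach a face $f_\infty$ along the lift, obtaining $K$.

Lifting does not change the area. Neither does collapsing the blocks, since it induces an isomorphism of the fundamental groups of the 1-skeleta. By van Kampen's lemma \cite[Chapter V, Sections 1 and 2]{LS}, $A$ is therefore the least number of other polygons in a spherical gluing over $\widehat K$ that has exactly one polygon over $f_\infty$. Here $f_\infty$ plays the role of the outer face of a van Kampen diagram.

Take such a gluing with $A$ other polygons. It satisfies $\mathsf{R2}$. Indeed, the two polygons removed in Proposition \ref{cancel} cannot lie over $f_\infty$, and the component containing the polygon over $f_\infty$ would contradict minimality. The Euler characteristic of its 1-skeleton is $2-(A+1)=1-A$.

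Apply Proposition \ref{split}. It leaves the polygon over $f_\infty$ unchanged. Then insert the trees as in Section 4. We get a closed gluing $\Sigma$ over $K$ whose numbers of vertices and edges satisfy
\[
V-E\geqslant1-A.
\]
It has $n$ darts over $f_\infty$, and its other polygons have total degree $A$.

By Proposition \ref{essential}, $\Sigma^\circ$ is essential. It has area $A$, at most $n$ free darts and at most $E$ edges. Every vertex of $\Sigma$ that contains no dart over $f_\infty$ remains an inner vertex of $\Sigma^\circ$. Hence
\[
\tau(\Sigma^\circ)\geqslant(V-n)-E+A\geqslant1-n.
\]
Theorem \ref{boundary} gives $1-n\leqslant\sigma A+Bn$, and so
\[
A\leqslant\frac{B+1}{|\sigma|}\,n.
\]
Thus $X$ satisfies a linear isoperimetric inequality, and $\pi_1X$ is hyperbolic \cite{Gr}.

Theorem \ref{main} is proved.

\begin{rem}
Theorem \ref{boundary} and Section 3 apply to all 2-complexes. By Proposition \ref{four}, a split diagram can begin to fold only along thick edges. The condition $\mathsf T$ confines this folding to trees, where minimality of the diagram controls it.

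Without $\mathsf T$, the folding might follow a path that crosses itself in the diagram and ends by identifying two polygons of opposite orientations. Proposition \ref{cancel} does not remove such a pair, and we do not know how to make the surface essential without lowering its curvature.
\end{rem}

\end{document}
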